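\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{An elementary construction of EZ-structures on disks.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Claim}{Claim}

\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\maketitle

\begin{abstract}
Farrell and Lafont showed that a group with an EZ-structure has one whose underlying space is a disk. They recognize the disk by means of the Edwards--Quinn characterization of manifolds, a gluing theorem of Ancel--Guilbault, and the topological h-cobordism theorem. We give a proof that needs none of these. Once a finite classifying space is chosen, the disk is identified using a shear, radial homeomorphisms, one infinite repetition, and Bing's shrinking criterion.
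\end{abstract}

\section{Introduction.}

Throughout, $\Gamma$ is a discrete group. A Z-structure on $\Gamma$, in the sense of Bestvina [2], consists of a compact metric space $\bar X$ and a closed subset $Z$, with complement $X$, such that:
\begin{itemize}
\item $\bar X$ is homeomorphic to a retract of a Euclidean space.
\item There is a homotopy $J_t:\bar X\to\bar X$, $t\in I=[0,1]$, with $J_0=Id$ and $J_t(\bar X)\subset X$ for $t>0$. (One says that $Z$ is a Z-set.)
\item $\Gamma$ acts on $X$ freely, properly discontinuously and cocompactly.
\item For each compact $C\subset X$, the diameter of $\gamma C$ tends to zero as $\gamma$ leaves the finite subsets of $\Gamma$. (This is the null condition.)
\end{itemize}
The next two definitions are due to Farrell--Lafont [8].

\begin{Def}
A Z-structure is an \emph{EZ-structure} if the action on $X$ is the restriction of an action on $\bar X$.
\end{Def}

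Torsion-free hyperbolic groups [3] and torsion-free $CAT(0)$ groups [2] provide the basic examples.

\begin{Def}
The group $\Gamma$ satisfies \emph{condition $(*_\Delta)$} if it has an EZ-structure $(\D^N,\Delta)$ in which $\D^N$ is a closed disk and $\Delta$ is a closed subset of its boundary sphere.
\end{Def}

When $\Delta$ is the whole sphere, this is the condition that Farrell--Hsiang [7] used in their work on the Novikov conjecture. Our purpose is to reprove the main result of [8], Theorem 1.1 there, in the following precise form.

\begin{Thm}[Farrell--Lafont]
A group $\Gamma$ with an EZ-structure $(\bar X,Z)$ satisfies condition $(*_\Delta)$. In fact, for every sufficiently large $N$ there is an EZ-structure $(\D^N,\Delta)$ with $\Delta$ equivariantly homeomorphic to $Z$.
\end{Thm}

The proof in [8], which is the only one we know of, thickens a finite $K(\Gamma,1)$ to a manifold and adds $Z$ to its universal cover. After stabilization, the resulting space is shown to be a manifold by the theorems of Edwards [6], Quinn [18], [19] and Ancel--Guilbault [1]. It is then shown to be a disk by the topological h-cobordism theorem [13].

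We build the same kind of space $\bar P=P\cup Z$, but compare it directly with a convex body $\bar Q=Q\cup Z$. Section 2 places the universal cover inside a disk as a retract. Section 3 uses the retraction to interlace $P$ and $Q$, and deduces that $\bar P\times[0,\infty)\cong\bar Q\times[0,\infty)$. Thus $\bar P\times I$ is a union of two half-spaces, and Section 4 concludes from this that it is a disk, and remains one when $Z\times I$ is collapsed to $Z$. Apart from textbook facts about retracts, collars, and regular and tubular neighborhoods, we quote one result. It is West's theorem [21] that \emph{a compact ANR is homotopy equivalent to a finite complex}, and it is used, as in [8], only to obtain a finite $K(\Gamma,1)$.

The individual devices are classical. Section 2 adapts Bestvina's boundary swapping ([2], Lemma 1.4; see also Guilbault--Moran [11]) and the thickening in [8]. The shear in Lemma 3.2 is Klee's trick [14]. Lemma 3.3 is the infinite repetition of Mazur [17] and Kwun [15], in a periodic form akin to Siebenmann's twist gluing [20], with control at $Z$ added. Crossing first with a ray is a familiar move in Hilbert cube manifold theory [5], and a rescaling like ours occurs in Guilbault--Moran--Schreve [12]. Claim 3 is Brown's shrinking of a cellular set [4]. What we contribute is the way these are combined to replace manifold recognition. (For other stabilization theorems about Z-compactifications, see Ferry [9] and Gu--Guilbault [10].)

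\section{An EZ-structure gives a retract of a disk.}

Fix an EZ-structure $(\bar X,Z)$ on $\Gamma$. If $Z$ is empty, then $X$ has the fixed point property, so $\Gamma$ is trivial and $(\D^N,\emptyset)$ will do. We therefore assume $Z\neq\emptyset$.

Two conventions will be in constant use. Let $Y\sqcup Z$ be a compact metric space in which $Z$ is closed. Given a proper map $\phi:M\to Y$, we \emph{compactify $M$ via $\phi$} by taking the union $\bar M=M\cup Z$ of the graph of $\phi$ and $\{\infty\}\times Z$ in $(M\cup\infty)\times(Y\cup Z)$. This space is compact and metrizable, and a sequence $x_i\in M$ tends to $z\in Z$ exactly when $\phi(x_i)\to z$.

Next, two maps $p,q:S\to Y$ are \emph{asymptotic}, written $p\sim q$, if
$$p(s_i)\to z\iff q(s_i)\to z$$
for all sequences $s_i\in S$ and all $z\in Z$. This is an equivalence relation, and it is preserved by precomposition. It can be checked separately on finitely many subsets that cover $S$.

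\begin{Lem}[Passing to a manifold]
There is a contractible manifold with boundary $V$, with a free, properly discontinuous, cocompact $\Gamma$-action, such that:
\begin{itemize}
\item $\Int V$ is homeomorphic to an open subset of some $\R^n$.
\item There are equivariant maps $\phi:V\to X$ and $\psi:X\to V$, and an equivariant homotopy $K:V\times I\to V$ from $\psi\phi$ to the identity.
\end{itemize}
\end{Lem}

\begin{proof}
The homotopy $J$ shows that $X\simeq\bar X$ is contractible. By West's theorem the compact ANR $X/\Gamma$ is homotopy equivalent to a finite complex, and so to a regular neighborhood $W$ of that complex in a Euclidean space. The interior of the universal cover $\tilde W$ is a contractible smooth manifold. It therefore embeds in some $\R^n$ with trivial normal bundle, and a tubular neighborhood is a copy of $\Int\tilde W\times\R^k$. Take $V=\tilde W\times\D^k$, and lift the homotopy equivalence $W\times\D^k\simeq X/\Gamma$.
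\end{proof}

Equivariant maps between cocompact proper $\Gamma$-spaces are proper, so we may compactify $V$ via $\phi$ to obtain $\bar V=V\cup Z$. Moreover, any two equivariant maps $p,q$ from such a space to $X$ are asymptotic. To see this, apply the null condition to $p(C)\cup q(C)$, where $C$ is a compact set whose translates cover the domain. In particular $\phi\psi\sim Id_X$, and $\phi K$ is asymptotic to $(x,t)\mapsto\phi(x)$. Hence $\phi$, $\psi$ and the homotopy $K$ all extend continuously by the identity on $Z$.

\begin{Lem}[Passing to a retract]
For every large $m$, the space $\bar V$ embeds in the unit disk $\D=\D^m$ so that $\bar V\cap S^{m-1}=Z$, and so that there is a retraction $r:\D\to\bar V$ with $r^{-1}(Z)=Z$.
\end{Lem}

\begin{proof}
Both $V\cup\infty$ and $\bar X$ embed in Euclidean spaces, so $\bar V$ embeds in $S^{m-1}$ for large $m$. Multiply this embedding by a continuous function $\bar V\to[\frac12,1]$ that equals $1$ exactly on $Z$.

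Since $\bar X$ is an absolute retract, $\phi$ extends to $\Phi:\D\to\bar X$. Put
$$r_0(v)=\psi\big(J_{d(v,\bar V)/2}(\Phi(v))\big).$$
Then $r_0^{-1}(Z)=Z$ and $r_0=\psi\phi$ on $\bar V$. It remains to correct $r_0$ near $V$.

The contractible manifold $V$ is closed in $\D-Z$, so there is a retraction $\sigma:\D-Z\to V$. The set $U=\{v\in\D-Z:|\sigma(v)-v|<d(v,Z)\}$ is an open neighborhood of $V$. For $v\in U$, let $c_v:I\to V$ be the path from $r_0(v)$ to $\sigma(v)$ that first follows the $r_0$-image of the segment $[v,\sigma(v)]$, and then the track of $\sigma(v)$ under $K$. Choose $\tau:\D-Z\to I$ equal to $1$ on $V$ and supported in $U$. Define $r(v)=c_v(\tau(v))$ on $U$, and $r=r_0$ elsewhere. If $v\in U$ tends to $z\in Z$, then so does $\sigma(v)$, and hence so does the whole path $c_v$. So $r$ is continuous, and it is the required retraction.
\end{proof}

From now on $\bar V\subset\D$, and asymptotic maps are understood with respect to $Y=\D-Z$. The group will not reappear until the end of Section 4.

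\section{Crossing with a ray gives a half-space.}

For a manifold $M$ with boundary, let $M^+=(M\times0)\cup(\partial M\times[0,\infty))$ be $M$ with an open collar attached. We regard
$$E(M,k)=M^+\times\R^k$$
as a closed subset of the vector bundle $M\times\R^{1+k}$. It inherits a projection $\pi$ to $M$, multiplication by positive scalars, and the fiber norm $\|(s,y)\|=\max(|s|,|y|)$. Its \emph{core} is the zero section. A \emph{tube} is a set $\{x:\|x\|\leq\epsilon(\pi x)\}$, where the radius $\epsilon$ is a positive continuous function on $M$. The projection is proper on each tube. By partitions of unity:
\begin{itemize}
\item every neighborhood of the core contains a tube;
\item every subset on which $\pi$ is proper lies in the interior of a tube.
\end{itemize}

We apply this construction to two manifolds. The first is $V$. For the second, let $\bar B$ be the convex hull of $\bar V\cup\frac12\D$. It meets $S^{m-1}$ exactly in $Z$, so $B=\bar B-Z$ is a manifold with $V\subset B\subset\Int\D$. The radial segments from $\partial B$ to $S^{m-1}-Z$ give identifications
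$$\D-Z=B\cup(\partial B\times[0,1]),\qquad \Int\D\cong B^+.$$
In both cases the projection to $B$ is a restriction of the radial retraction $\nu:\D\to\bar B$. Note that $\nu^{-1}(z)=\{z\}$ for $z\in Z$. Now set
$$E=E(V,m),\qquad F=E(B,n)=\Int\D\times\R^n,$$
with projections $\pi_E$ and $\pi_F$. Write $E_t$ and $F_t$ for the sets where the norm is at most $t$. Let $P=E_1$ and $Q=F_1$, and compactify them via $\pi_E$ and $\pi_F$ to obtain $\bar P$ and $\bar Q$.

\begin{Lem}[The convex model]
The space $\bar Q$ is an $(m+n)$-disk, and $Z$ lies in its boundary.
\end{Lem}

\begin{proof}
We have $Q\cong(\D-Z)\times\D^n$, and $\bar Q$ is $\D\times\D^n$ with each $z\times\D^n$, $z\in Z$, collapsed to a point. The function $g(v)=\min_{z\in Z}(1-v\cdot z)$ on $\D$ is continuous, concave, and positive except on $Z$, where it vanishes. So $(v,y)\mapsto(v,g(v)y)$ identifies $\bar Q$ with the convex body $\{(v,y):|v|\leq1,\ |y|\leq g(v)\}$, whose boundary contains $Z\times0$.
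\end{proof}

To compare $P$ with $Q$, we first use the retraction $r$ to make the tubes of $E$ and $F$ alternate.

\begin{Lem}[Interlacing]
The space $E$ can be embedded as an open subset of $F$ in such a way that:
\begin{itemize}
\item $E_1\subset F_1$, \ $F_2\subset E_2$, \ and $E_3\subset F_3$.
\item $E_3$ is closed in $F$, and $\pi_E\sim\pi_F$ on $E_3$.
\end{itemize}
\end{Lem}

\begin{proof}
Since $V^+\cong\Int V$, there is an open embedding $\iota:V^+\to\R^n$. By compactness of $\D$, the distance $|v-r(v)|$ tends to $0$ as $r(v)$ approaches $Z$. So there is a continuous function $R:V\to(0,\infty)$, tending to $0$ at $Z$, with $|v-r(v)|<R(r(v))$ for all $v\in\D-Z$. For $x\in V$ consider the open convex set
$$O_x=\{v\in\Int\D:|v-x|<R(x)\}.$$
Let $\mu_x$ be the Minkowski functional of $O_x-x$. It is the maximum of the functionals of two balls, so $\mu_x(y)$ is jointly continuous. The map $\kappa_x(y)=x+y/(1+\mu_x(y))$ is a homeomorphism $\R^m\to O_x$, and it and its inverse depend continuously on $x$.

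Write $x\in V$ for the projection of $u\in V^+$, and map $E=V^+\times\R^m$ to $F$ by
$$(u,y)\longmapsto\big(v,\ \iota(u)-\iota(r(v))\big),\qquad v=\kappa_x(y).$$
This is the open embedding $(u,y)\mapsto(v,\iota(u))$ followed by a shear of $\Int\D\times\R^n$. Use it to regard $E$ as an open subset of $F$. The core $E_0$ becomes $V\times0$, which lies in $F_0=B\times0$. Each $(v,0)\in F_0$ lies in $E$, with $u=r(v)$, because $v\in O_{r(v)}$. Thus
$$E_0\subset F_0\subset E\subset F.$$
Also $\pi_E|F_0$ is the proper map $r:B\to V$.

Let $T$ be any tube of $E$. If $\pi_E\to z\in Z$ along a sequence in $T$, then $R(x)\to0$, so $v\to z$ and $\pi_F=\nu(v)\to z$. Since $\pi_E|T$ is proper, every sequence in $T$ has a subsequence that either converges in $T$ or is of the kind just considered. It follows that $\pi_E\sim\pi_F$ on $T$, that $\pi_F|T$ is proper, and that $T$ is closed in $F$.

We can now choose tubes $T_1,T_2,T_3$ of $E$ and $S_1,S_2,S_3$ of $F$, each triple with strictly increasing radii. First choose $T_2$ with $F_0$ in its interior, and then $S_2\subset T_2$. Next choose any $S_1$ thinner than $S_2$, and $T_1\subset S_1$. Finally choose any $T_3$ thicker than $T_2$, and $S_3\supset T_3$. Reparametrizing the rays piecewise linearly gives homeomorphisms $\theta_E$ of $E$ and $\theta_F$ of $F$ that preserve the projections, with $\theta_E(E_i)=T_i$ and $\theta_F(F_i)=S_i$ for $i=1,2,3$. Precompose our embedding with $\theta_E$ and postcompose it with $\theta_F^{-1}$.
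\end{proof}

For a point $x$ of $E$ or of $F$, put $\langle x\rangle=\max(1,\|x\|)$, using the norm of that space.

\begin{Lem}[Infinite repetition]
There is a homeomorphism $H:E\to F$ such that $\pi_FH\sim\pi_E$ and $\frac1{12}\leq\langle Hx\rangle/\langle x\rangle\leq12$ for all $x\in E$.
\end{Lem}

\begin{proof}
Embed $E$ in $F$ as in Lemma 3.2, and let $a:E\to E$ and $b:F\to F$ be multiplication by $2$. We splice these two expansions together.

Let $\alpha$ be a ray-preserving homeomorphism of $E$ that equals $a$ on $E_1$ and is the identity off $E_3$. Since $E_3$ is closed in $F$, it extends by the identity to $F$. Let $\beta$ be a ray-preserving homeomorphism of $F$ that is the identity on $F_1$ and equals $b$ off $F_2$. The three inclusions in Lemma 3.2 show, respectively, that $f=\beta\alpha$ satisfies
$$f=a\ \text{ on }E_{1/2},\qquad f(E_1)=\beta(E_2)\supset F_4,\qquad f=b\ \text{ off }F_3.$$
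By the last of these, $f(F_t)=F_{2t}$ for $t\geq3$. On $E_3$ we have $\pi_F\alpha\sim\pi_E\alpha=\pi_E\sim\pi_F$, and elsewhere $\alpha$ is the identity. As $\pi_F\beta=\pi_F$, this gives $\pi_Ff\sim\pi_F$.

Define
$$H=f^ka^{-k}\quad\text{on }E_{2^k},\qquad k=0,1,2,\dots$$
These formulas agree because $f=a$ on $E_{1/2}$. Each is the restriction of an open embedding, so $H$ is an open embedding, and $Ha=fH$. Since $H(E_2)=f(E_1)\supset F_4$, the image of $H$ contains every $f^k(F_4)=F_{2^{k+2}}$. So $H$ is onto.

If $x\notin E_2$, then $Hx\notin F_4$, and so $H(ax)=bH(x)$. For such $x$, replacing $x$ by $ax$ changes none of $\pi_Ex$, $\pi_FHx$ and $\langle Hx\rangle/\langle x\rangle$. It is therefore enough to check both assertions on $E_4$. There,
$$\pi_FH=\pi_Ff^2a^{-2}\sim\pi_Fa^{-2}\sim\pi_Ea^{-2}=\pi_E.$$
Moreover $H(E_4)=f^2(E_1)\subset f^2(F_3)=F_{12}$, so $\langle x\rangle$ and $\langle Hx\rangle$ both lie in $[1,12]$.
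\end{proof}

The homeomorphism $H$ need not carry $P$ to $Q$. An extra factor of $[0,\infty)$ absorbs the difference.

\begin{Prop}
There is a homeomorphism $\bar P\times[0,\infty)\to\bar Q\times[0,\infty)$ that is the identity on $Z\times[0,\infty)$.
\end{Prop}

\begin{proof}
We first construct a homeomorphism away from $Z$, and then rescale the ray so that it extends.

\begin{Claim}[Bounded control]
There is a homeomorphism $(p,t)\mapsto(q,t')$ from $P\times[1,\infty)$ to $Q\times[1,\infty)$ with $\pi_Fq\sim\pi_Ep$ and $|\log t'-\log t|\leq3$.
\end{Claim}

The map $(p,t)\mapsto(tp,\,t/\langle tp\rangle)$ is a homeomorphism $P\times[1,\infty)\to E\times[1,\infty)$. Its inverse sends $(x,w)$ to $(x/t,t)$, where $t=w\langle x\rangle$. The same formulas apply to $Q$ and $F$. Under these identifications $H\times Id$ becomes
$$t'=t\,\frac{\langle H(tp)\rangle}{\langle tp\rangle},\qquad q=\frac{H(tp)}{t'},$$
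and the claim follows from Lemma 3.3, as $\log12<3$.

\begin{Claim}[A slowly growing function]
There is a continuous function $L:\D-Z\to[1,\infty)$, tending to $\infty$ at $Z$, such that $|L(\pi_Ep)-L(\pi_Fq)|\leq2$ whenever $(p,t)\mapsto(q,t')$.
\end{Claim}

Since $\pi_Fq\sim\pi_Ep$ and $Z$ is compact, there are numbers $2=\epsilon_1>\epsilon_2>\cdots\to0$ with the following property: if one of $\pi_Ep$, $\pi_Fq$ is within $\epsilon_{i+1}$ of $Z$, then the other is within $\epsilon_i$ of $Z$. Let $L(v)$ be a continuous decreasing function of $d(v,Z)$ that takes the value $i$ at distance $\epsilon_i$. If $L$ has value in $[i,i+1)$ at one of the two points, then its value at the other is at least $i-1$. This proves the claim.

\medskip
Now write $\ell=L(\pi_Ep)$ and $\ell'=L(\pi_Fq)$, and change coordinates by $t=e^{\ell s}$ and $t'=e^{\ell's'}$. We obtain a homeomorphism $(p,s)\mapsto(q,s')$ from $P\times[0,\infty)$ to $Q\times[0,\infty)$. The claims give $|\ell's'-\ell s|\leq3$ and $|\ell'-\ell|\leq2$, whence
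$$|s'-s|\leq\frac{3+2s}{\ell'},\qquad |s'-s|\leq\frac{3+2s'}{\ell}.$$
If $(p,s)\to(z,s_0)\in Z\times[0,\infty)$, then $q\to z$ and $\ell'\to\infty$, so $s'\to s_0$ by the first inequality. The second inequality gives the same conclusion for the inverse map. Hence both maps extend continuously by the identity on $Z\times[0,\infty)$.
\end{proof}

\section{Crossing with an interval gives condition $(*_\Delta)$.}

Put $N=m+n+1$, and let $\mathcal P=(P\times I)\cup Z$ be the compactification of $P\times I$ via its projection to $V$. Equivalently, $\mathcal P$ is $\bar P\times I$ with each arc $z\times I$, $z\in Z$, collapsed to a point. To identify $\mathcal P$ we use the following criterion, whose standard proof we recall (see [6], [16]).

\begin{Lem}[Bing's shrinking criterion]
Let $\rho:A\to A'$ be a continuous surjection of compact metric spaces. Suppose that for each $\epsilon>0$ there is a homeomorphism $h$ of $A$ such that $d(\rho h,\rho)<\epsilon$ and every set $h(\rho^{-1}(y))$ has diameter less than $\epsilon$. Then $\rho$ is a uniform limit of homeomorphisms.
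\end{Lem}

\begin{proof}
Let $\mathcal S$ be the uniform closure of the set of maps $\rho g$, with $g$ a homeomorphism of $A$. It is complete and consists of surjections. The maps in $\mathcal S$ whose point inverses all have diameter less than $1/j$ form an open set. This set is dense, since for small $\epsilon$ it contains the approximation $\rho h^{-1}g$ to $\rho g$. By Baire's theorem, bijections are dense in $\mathcal S$.
\end{proof}

\begin{Prop}
The space $\mathcal P$ is an $N$-disk, and $Z$ lies in its boundary.
\end{Prop}

\begin{proof}
Let $A=\bar P\times I$. By Lemma 3.1 we may identify $\bar Q$ with $\D^{N-1}$, so that $Z\subset S^{N-2}$. Proposition 3.1 then provides a chart
$$\bar P\times[0,1)\cong\D^{N-1}\times[0,1)$$
which is the identity on $Z\times[0,1)$. In particular, the product of $\bar P$ with any half-open interval is homeomorphic to the closed half-space $\R^N_+$.

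\begin{Claim}[Collapsing one end]
The space $A$ is an $N$-disk.
\end{Claim}

Let $\rho:A\to A'$ collapse $\bar P\times0$ to a point. Then $A'$ is the one-point compactification of $\bar P\times(0,1]\cong\R^N_+$, so it is an $N$-disk. Given $\epsilon$, choose $\eta$ so that the image under $\rho$ of $U=\bar P\times[0,\eta)$ has diameter less than $\epsilon$. The open set $U$ is also a half-space. Hence a compactly supported radial homeomorphism of $U$ moves the compact set $\bar P\times0$ into an arbitrarily small neighborhood of the origin. Its extension by the identity satisfies Lemma 4.1, and so $A\cong A'$.

\begin{Claim}[Collapsing the arcs]
The quotient map $\rho:A\to\mathcal P$ is a uniform limit of homeomorphisms.
\end{Claim}

Given $\epsilon$, choose $0<c<c'<1$ so that all the arcs $z\times[c,1]$ have diameter less than $\epsilon$ in $A$. We push each $z\times I$ into $z\times[c,1]$, working in the chart.

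For small $\eta>0$ consider the rectangle $\Pi=[1-\eta,1]\times[0,c']$, with coordinates $(u,t)$. Its sides $u=1$ and $t=0$ together form an arc. Isotope this arc in itself, fixing its endpoints, so that the corner $(1,0)$ moves to $(1,c)$. Extend by the identity on the other two sides, and then over $\Pi$ by coning. This gives an isotopy $h_\tau$ of $\Pi$, with $h_0=Id$, such that $h_1$ maps $1\times[0,c']$ onto $1\times[c,c']$.

For $\theta\in S^{N-2}$, let $\Pi_\theta=\{(u\theta,t):(u,t)\in\Pi\}$ be the corresponding rectangle in the chart. Define $h$ to be $h_{\tau(\theta)}$ on $\Pi_\theta$, where $\tau(\theta)=\max(0,1-d(\theta,Z)/\eta)$, and to be the identity outside these rectangles. Since the sides $u=1-\eta$ and $t=c'$ stay fixed, $h$ is a homeomorphism of $A$. By construction $h(z\times I)=z\times[c,1]$.

A point moved by $h$ stays in a rectangle $\Pi_\theta$ with $d(\theta,Z)<\eta$. Such a rectangle lies within $2\eta$ of an arc $z\times[0,c']$, on which $\rho$ is constant. As $\rho$ is uniformly continuous on $\D^{N-1}\times[0,c']$, we get $d(\rho h,\rho)<\epsilon$ once $\eta$ is small. Lemma 4.1 now proves the claim.

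\medskip
The two claims show that $\mathcal P$ is an $N$-disk. Being a limit of homeomorphisms, $\rho$ maps $\partial A$ into $\partial\mathcal P$. The chart shows that $Z\times0\subset\partial A$, and so $Z\subset\partial\mathcal P$.
\end{proof}

It remains to bring back the group.

\begin{proof}[Proof of Theorem 1.1]
The action on $V$ induces an action on
$$\mathcal P-Z=\big(V\cup(\partial V\times[0,1])\big)\times\D^m\times I,$$
trivial on the collar coordinate and on the last two factors. The projection $\pi$ of this space to $V$ is proper and equivariant, so the action is free, properly discontinuous and cocompact. A sequence in $\mathcal P-Z$ tends to $z\in Z$ exactly when its image under the equivariant map $\phi\pi$ tends to $z$ in $\bar X$. Hence the action extends to $\mathcal P$ by the given action on $Z$.

To check the null condition, let $C\subset\mathcal P-Z$ be compact and let $\gamma_i$ be distinct elements of $\Gamma$. The sets $\gamma_i\phi\pi(C)$ leave every compact subset of $X$, and their diameters tend to zero. Along a subsequence they therefore converge to a point $z\in Z$, and then the sets $\gamma_iC$ converge to $z$ as well. As the sequence $\gamma_i$ was arbitrary, the null condition holds.

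By Proposition 4.1, $(\mathcal P,Z)\cong(\D^N,\Delta)$ with $\Delta$ closed in $S^{N-1}$. The disk is a Euclidean retract, and radial contraction shows that $\Delta$ is a Z-set. So this is an EZ-structure. Every large $N=m+n+1$ occurs, because Lemma 2.2 allows every large $m$.
\end{proof}

\section{Concluding remarks.}

The finiteness supplied by West's theorem is also a consequence of Theorem 1.1, since the compact aspherical manifold $(\D^N-\Delta)/\Gamma$ has the homotopy type of a finite complex [13]. When a finite $K(\Gamma,1)$ is already at hand, as it is for a torsion-free hyperbolic group by way of the Rips complex, our proof does not use West's theorem at all.

The applications in [8], to the Novikov conjecture and to stable pseudo-isotopy spaces, start from the pair $(\D^N,\Delta)$, and we have not reproved them. For the second of these one wants $\Delta$ to be the Gromov boundary and the action to preserve orientation. Our construction provides both, since $\Delta=Z$ and the manifold $W$ is orientable.

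The dimension is left unspecified in condition $(*_\Delta)$, and we have used this freedom. Farrell and Lafont add only two dimensions to the regular neighborhood $W$, whereas we add enough to embed $\bar V$ in a disk. How far can $N$ be lowered without appealing to manifold recognition?

\section{Bibliography}

\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}

\item Ancel, F.D. \& Guilbault, C.R. {\it $\mathcal Z$-compactifications of open manifolds}. Topology 38 (1999), pp. 1265--1280.

\item Bestvina, M. {\it Local homology properties of boundaries of groups}. Michigan Math. J. 43 (1996), pp. 123--139.

\item Bestvina, M. \& Mess, G. {\it The boundary of negatively curved groups}. J. Amer. Math. Soc. 4 (1991), pp. 469--481.

\item Brown, M. {\it A proof of the generalized Schoenflies theorem}. Bull. Amer. Math. Soc. 66 (1960), pp. 74--76.

\item Chapman, T.A. {\it Lectures on Hilbert cube manifolds}. CBMS Regional Conf. Ser. in Math., 28, Amer. Math. Soc., Providence, RI, 1976.

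\item Edwards, R.D. {\it The topology of manifolds and cell-like maps}. In Proceedings of the International Congress of Mathematicians (Helsinki, 1978), pp. 111--127, Acad. Sci. Fennica, Helsinki, 1980.

\item Farrell, F.T. \& Hsiang, W.C. {\it On Novikov's conjecture for nonpositively curved manifolds. I}. Ann. of Math. (2) 113 (1981), pp. 199--209.

\item Farrell, F.T. \& Lafont, J.-F. {\it EZ-structures and topological applications}. Comment. Math. Helv. 80 (2005), pp. 103--121. arXiv:math/0405260.

\item Ferry, S.C. {\it Stable compactifications of polyhedra}. Michigan Math. J. 47 (2000), pp. 287--294.

\item Gu, S. \& Guilbault, C.R. {\it Compactifications of manifolds with boundary}. J. Topol. Anal. 12 (2020), pp. 1073--1101.

\item Guilbault, C.R. \& Moran, M.A. {\it Proper homotopy types and $\mathcal Z$-boundaries of spaces admitting geometric group actions}. Expo. Math. 37 (2019). arXiv:1707.07760.

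\item Guilbault, C.R., Moran, M.A. \& Schreve, K. {\it Compressible spaces and $\mathcal{EZ}$-structures}. Fund. Math. 256 (2022). arXiv:2007.07764.

\item Kirby, R.C. \& Siebenmann, L.C. {\it Foundational essays on topological manifolds, smoothings, and triangulations}. Ann. of Math. Stud., 88, Princeton University Press, Princeton, NJ, 1977.

\item Klee, V.L. {\it Some topological properties of convex sets}. Trans. Amer. Math. Soc. 78 (1955), pp. 30--45.

\item Kwun, K.W. {\it Uniqueness of the open cone neighborhood}. Proc. Amer. Math. Soc. 15 (1964), pp. 476--479.

\item Marin, A. \& Visetti, Y.M. {\it A general proof of Bing's shrinkability criterion}. Proc. Amer. Math. Soc. 53 (1975), pp. 501--507.

\item Mazur, B. {\it Stable equivalence of differentiable manifolds}. Bull. Amer. Math. Soc. 67 (1961), pp. 377--384.

\item Quinn, F. {\it Resolutions of homology manifolds, and the topological characterization of manifolds}. Invent. Math. 72 (1983), pp. 267--284.

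\item Quinn, F. {\it An obstruction to the resolution of homology manifolds}. Michigan Math. J. 34 (1987), pp. 285--291.

\item Siebenmann, L.C. {\it A total Whitehead torsion obstruction to fibering over the circle}. Comment. Math. Helv. 45 (1970), pp. 1--48.

\item West, J.E. {\it Mapping Hilbert cube manifolds to ANR's: a solution of a conjecture of Borsuk}. Ann. of Math. (2) 106 (1977), pp. 1--18.

\end{enumerate}

\end{document}
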